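\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{atheo}{Theorem}
\renewcommand{\theatheo}{\Alph{atheo}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{nota}[lem]{Notation}
\newtheorem{rmd}[lem]{Reminder}
\newtheorem{constr}[lem]{Construction}
\newtheorem{expl}[lem]{Example}
\newtheorem{rmk}[lem]{Remark}

\newcommand{\bfA}{\mathbf{A}}
\newcommand{\bfB}{\mathbf{B}}
\newcommand{\bfQ}{\mathbf{Q}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\Refl}{\mathbf{Ref}}
\newcommand{\Ch}{\mathbf{Ch}^{\mathrm b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\KH}{\mathit{KH}}
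\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Spec}{Spec}

\title{Negative $K$-theory of coherent functors\\ on an affine variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $R$ be a finitely generated commutative algebra over a field of
characteristic zero. We decide Schlichting's vanishing conjecture for
Auslander's abelian category of coherent functors on finitely generated
$R$-modules. Equivalently, we decide when the additive $K$-theory of these
modules is connective. This holds in dimension at most one, depends on the
singularities in dimension two, and always fails from dimension three on, even
for polynomial rings. In fact, we give a criterion for the vanishing of each
negative $K$-group. The main step is a splitting indexed by prime ideals and
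indecomposable modules of finite length.
\end{abstract}

\section{Introduction and overview}

\subsection{Setting and question}

A small abelian category $\bfA$ has two non-connective $K$-theory spectra. Its
Quillen $K$-theory $K(\bfA)$ is built from all short exact sequences, and its
\emph{additive $K$-theory} $K^\oplus(\bfA)$ from the split ones. The connective
cover of $K^\oplus(\bfA)$ is the group-completion of the groupoid of objects of
$\bfA$ under direct sum.

Additive $K$-theory is itself the Quillen $K$-theory of an abelian category,
namely of Auslander's category $\widehat\bfA$ of \emph{coherent functors} on
$\bfA$ \cite{Auslander}. The effaceable functors form a Serre subcategory
$\bfA^\#\subset\widehat\bfA$, and there is a fibre sequence
\cite{Sherman,Schlichting}
\begin{equation}\label{eq:fibre}
  K(\bfA^\#)\longrightarrow K^\oplus(\bfA)\longrightarrow K(\bfA).
\end{equation}

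Schlichting conjectured that the negative $K$-groups of every small abelian
category vanish. He proved this in degree $-1$, and in all degrees for
noetherian categories \cite{Schlichting}. Neeman \cite{Neeman} refuted the
general conjecture by means of the analogue of \eqref{eq:fibre} for the exact
category of vector bundles on a singular projective curve. There the middle term
is connective and the right-hand term is not.

For a noetherian abelian category the right-hand term is connective, so this
argument does not apply. It leaves the following question: \emph{for which
noetherian $\bfA$ is $K^\oplus(\bfA)$ connective?} Equivalently, when does
Schlichting's conjecture hold for $\widehat\bfA$, or for $\bfA^\#$? These two
categories are rarely noetherian, but $\widehat\bfA$ always has enough
projectives and global dimension at most two. We answer the question for the
category $\bfA=\Mod_R$ of finitely generated modules over an affine algebra in
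characteristic zero.

\subsection{Results}

Throughout, $k$ is a field of characteristic zero, and an \emph{affine algebra}
is a finitely generated commutative $k$-algebra. For a prime ideal $\fp$ of an
affine algebra $R$, we write $S_\fp$ for the normalisation of $R/\fp$.

\begin{atheo}\label{thm:A}
  Let $R$ be an affine algebra of dimension $d$.
  \begin{enumerate}
  \item The group $K^\oplus_{-n}(\Mod_R)$ vanishes for $n=1$ and for $n>d$.
  \item It has infinite rank for $2\le n<d$.
  \item For $d\ge2$, the group $K^\oplus_{-d}(\Mod_R)$ vanishes if and only if
    for each prime $\fp$ with $\dim R/\fp=d$, the ideal $\fp R_\fp$ is principal
    and $K_{-d}(S_\fp)=0$.
  \end{enumerate}
  The same statements hold for the Quillen $K$-groups of the abelian categories
  $\widehat{\Mod}_R$ and $\Mod_R^\#$.
\end{atheo}

If $R$ is smooth and $n\ge1$, then $K^\oplus_{-n}(\Mod_R)$ is therefore non-zero
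precisely for $2\le n\le d-1$. In particular, Schlichting's conjecture is true
for coherent functors over $k[x,y]$ and false for coherent functors over
$k[x,y,z]$. The condition in (3) is a geometric one, since
$K_{-d}(S_\fp)\cong H^d_{\mathrm{cdh}}(\Spec S_\fp,\Z)$ by \cite{CHSW}.

The classes in Theorem~\ref{thm:A} come from the singularities of subvarieties.
To make this precise, let $I_n$ be the set of pairs consisting of a prime $\fp$
with $\dim R/\fp=n$ and an isomorphism class of indecomposable $R_\fp$-modules
$X$ of finite length. We denote such a pair by $X$. The local ring $\End(X)$ has
a residue skew field $D_X$. We choose a maximal order $\Gamma_X\subset D_X$ over
the integral closure of $R/\fp$ in the centre of $D_X$. For example, if $X$ is
cyclic, then $\Gamma_X=S_\fp$.

\begin{atheo}\label{thm:B}
  Let $R$ be an affine algebra of dimension $d$ and let $n\ge2$. Then there is a
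  split injection
  \[
    \iota_n\colon\bigoplus_{X\in I_n}K_{-n}(\Gamma_X)\longrightarrow
    K^\oplus_{-n}(\Mod_R).
  \]
  It is an isomorphism if $n=d$, and also if $n=d-1$ and $R$ is a regular
  domain.
\end{atheo}

For reduced $R$, this identifies $K^\oplus_{-d}(\Mod_R)$ with $K_{-d}$ of the
normalisation of $R$. For a regular domain of dimension $d\ge3$, the set
$I_{d-1}$ consists of the modules $R_\fp/\fp^rR_\fp$ with $\fp$ of height one
and $r\ge1$. The lowest non-zero group is then
\begin{equation}\label{eq:regular}
  K^\oplus_{1-d}(\Mod_R)\cong
  \bigoplus_{\substack{\fp\subset R\\ \text{height one}}}\;
  \bigoplus_{r=1}^\infty K_{1-d}(S_\fp).
\end{equation}

\begin{expl}
  Let $k$ be algebraically closed and $R=k[x,y,z]$. The only non-zero negative
  group is $K^\oplus_{-2}(\Mod_R)$. For a normal surface, $K_{-2}$ is free, and
  its rank is the number of loops in the resolution graph \cite{WeibelSurf}.
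  By \eqref{eq:regular}, the group $K^\oplus_{-2}(\Mod_R)$ is thus free, with a
  countably infinite family of generators for each independent loop in the
  resolution graph of the normalisation of each irreducible surface in $\bA^3$.
  One surface that contributes is $xyz=(x+y+z)^4$.
\end{expl}

The proof has three steps. In Section~\ref{sec:finite}, we bound the negative
$K$-groups of endomorphism rings by the dimension of their support. In
Section~\ref{sec:primary}, this bound allows us to ignore small closed subsets,
to decompose modules at the remaining primes, and so to prove
Theorem~\ref{thm:B}. In Section~\ref{sec:nonvan}, we construct enough singular
subvarieties to deduce Theorem~\ref{thm:A}.

\begin{rmk}
  We do not treat positive characteristic. In the degrees where
  Theorem~\ref{thm:B} gives only an injection, we do not determine the
  complementary summand.
\end{rmk}

\subsection{Related work}

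After Neeman's counterexample, further negative $K$-groups of abelian categories
were found by Ramzi, Sosnilo and Winges \cite{RSW}, in disproving the
non-connective theorem of the heart. Efimov \cite{Efimov} determined the sharp
range in which that theorem holds. We know of no earlier example of a noetherian
abelian category whose additive $K$-theory is not connective.

Bianchi and Kranhold \cite{BK} compute the additive $K$-theory of
finite-dimensional $k[t]$-modules by decomposing it according to maximal ideals
and simple functors. Their spectrum is connective, and its summands are indexed
as in \eqref{eq:regular}. Section~\ref{sec:primary} uses a decomposition of this
kind at non-closed points. The description of the simple functors is due to
Auslander.

For commutative rings, the bound in Section~\ref{sec:finite} is Weibel's
conjecture, proved in \cite{CHSW} in characteristic zero and in \cite{KST} in
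general. It was extended to Azumaya algebras in \cite{Stapleton} and to a class
of algebraic stacks in \cite{BKRS}. We reduce the case that we need to
\cite{BKRS}. That cycles in an exceptional divisor produce negative $K$-classes
is well known, see \cite{WeibelSurf}. What we show is that such classes, which
vanish in the Quillen $K$-theory of modules, survive in their additive
$K$-theory.

\section{Preliminaries}\label{sec:prelim}

Modules over a non-commutative ring $\Lambda$ are right modules, and
$\Mod_\Lambda$ is the category of finitely generated ones. A \emph{finite
$R$-algebra} is an associative $R$-algebra that is finitely generated as an
$R$-module.

\subsection{Additive \texorpdfstring{$K$}{K}-theory and coherent functors}

\begin{rmd}\label{rmd:basic}
  For a small additive category $\bfA$, let $\Ch(\bfA)$ be the stable
  $\infty$-category of bounded complexes up to chain homotopy equivalence. Then
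  $K^\oplus(\bfA)$ is its non-connective $K$-theory \cite{Schlichting,BGT}. It
  commutes with finite products and filtered colimits, and is invariant under
  idempotent completion. If $\add M$ denotes the category of summands of finite
  sums of copies of an object $M$, then $K^\oplus(\add M)\simeq K(\End M)$. Hence
  $K^\oplus(\bfA)$ is a filtered colimit of the spectra $K(\End M)$.

  The negative $K$-groups of a ring are those of Bass. They do not change when a
  nilpotent ideal is divided out, and they vanish for regular noetherian rings
  \cite[\S\,III.4]{Kbook}.
\end{rmd}

\begin{rmd}
  Let $\bfA$ be abelian. An additive functor from $\bfA^{\mathrm{op}}$ to abelian
  groups is \emph{coherent} if it is the cokernel of $\Hom(-,\beta)$ for some
  morphism $\beta$. It is \emph{effaceable} if $\beta$ can be chosen to be an
  epimorphism. Both classes form abelian categories \cite{Auslander}. The
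  projectives of $\widehat\bfA$ are the representable functors, and the kernel
  of $\beta$ extends each presentation to a projective resolution of length two.
  Therefore $\Ch(\bfA)$ is the bounded derived category of $\widehat\bfA$, and
  $K^\oplus(\bfA)\simeq K(\widehat\bfA)$.
\end{rmd}

\begin{lem}\label{lem:three}
  Let $\bfA$ be a noetherian abelian category and let $n\ge1$. Then
  \[
    K_{-n}(\bfA^\#)\cong K^\oplus_{-n}(\bfA)\cong K_{-n}(\widehat\bfA),
  \]
  and these groups vanish for $n=1$.
\end{lem}
\begin{proof}
  We use the sequence \eqref{eq:fibre}, see \cite[Thm.\,9]{Schlichting}. The
  spectrum $K(\bfA)$ is connective \cite[Thm.\,7]{Schlichting}, and
  $K_0^\oplus(\bfA)\to K_0(\bfA)$ is onto. This gives the first isomorphism. The
  second one has just been recalled. Finally, $K_{-1}$ of any small abelian
  category is zero \cite[Thm.\,6]{Schlichting}.
\end{proof}

\subsection{Ideal quotients}

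\begin{nota}
  For a full additive subcategory $\bfB$ of an additive category $\bfA$, we let
  $\bfA/[\bfB]$ be the quotient by the ideal of morphisms that factor through an
  object of $\bfB$.
\end{nota}

The next lemma is a standard consequence of localisation. We include the proof.

\begin{lem}\label{lem:quotient}
  For each $n\ge1$, there is an exact sequence
  \[
    K^\oplus_{1-n}(\bfA/[\bfB])\longrightarrow K^\oplus_{-n}(\bfB)
    \longrightarrow K^\oplus_{-n}(\bfA)\longrightarrow
    K^\oplus_{-n}(\bfA/[\bfB]).
  \]
\end{lem}
\begin{proof}
  Let $\bfQ$ be the Verdier quotient of $\Ch(\bfA)$ by $\Ch(\bfB)$. By the
  localisation theorem \cite{Schlichting,BGT}, it suffices to see that the
  canonical functor $\bfQ\to\Ch(\bfA/[\bfB])$ induces an isomorphism on $K_m$
  for $m\le0$.

  Both categories are compatible with filtered unions of pairs $(\bfA,\bfB)$. We
  may therefore assume that $\bfB=\add N$ and $\bfA=\add(M\oplus N)$. Let
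  $\Lambda=\End(M\oplus N)$ and let $e\in\Lambda$ be the projection onto $N$. Up
  to idempotent completion, $\Ch(\bfA)$ and $\Ch(\bfA/[\bfB])$ are the categories
  of perfect complexes over $\Lambda$ and $\Lambda/\Lambda e\Lambda$, and
  $\Ch(\bfB)$ is the thick subcategory generated by $e\Lambda$.

  The image of $\Lambda$ generates $\bfQ$, so $K(\bfQ)$ is the $K$-theory of its
  endomorphism ring spectrum $\Lambda'$. As a $\Lambda$-module, $\Lambda'$ is the
  Bousfield localisation of $\Lambda$ away from $e\Lambda$. This is the cofibre
  of the multiplication map
  \[
    \Lambda e\otimes^{\mathbb L}_{e\Lambda e}e\Lambda\longrightarrow\Lambda,
  \]
  because the source lies in the localising subcategory generated by $e\Lambda$
  and the cofibre is annihilated by $\mathrm{RHom}(e\Lambda,-)$. Thus $\Lambda'$
  is connective, and the map $\Lambda'\to\Lambda/\Lambda e\Lambda$ is an
  isomorphism on $\pi_0$. For a connective ring spectrum, the passage to $\pi_0$
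  induces an isomorphism on $K_m$ for all $m\le0$ \cite[Thm.\,9.53]{BGT}.
\end{proof}

\subsection{Input from algebraic geometry}

\begin{rmd}\label{rmd:stack}
  Let a finite group $G$ act $k$-linearly, not necessarily faithfully, on an
  affine algebra $S$ of dimension $d$. Then the skew group ring satisfies
  \[
    K_{-n}(S\rtimes G)=0\qquad\text{for }n>d.
  \]
  Indeed, as $|G|$ is invertible in $k$, the spectrum $K(S\rtimes G)$ is the
  $K$-theory of the stack $[\Spec S/G]$. This stack is noetherian, has affine
  diagonal and finite stabilisers of invertible order, and has an \'etale cover
  of dimension $d$. The vanishing is therefore a case of Weibel's conjecture for
  stacks \cite[Thm.\,D]{BKRS}.
\end{rmd}

\begin{rmd}\label{rmd:KH}
  We need three facts on the homotopy $K$-theory $\KH$ of separated schemes of
  finite type over $k$.
  \begin{enumerate}
  \item For regular schemes, $\KH$ agrees with $K$-theory, and so is connective
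    \cite[\S\,IV.12]{Kbook}.
  \item It takes abstract blow-up squares to pullback squares
    \cite{Haesemeyer}. In particular, it satisfies descent for finite closed
    covers.
  \item A scheme $Y$ of dimension $n$ is $K_{-n}$-regular \cite{CHSW}, so the map
    $K_{-n}(Y)\to\KH_{-n}(Y)$ is an isomorphism.
  \end{enumerate}
\end{rmd}

\section{Negative \texorpdfstring{$K$}{K}-theory of finite algebras}
\label{sec:finite}

In this section we establish the following bound.

\begin{prop}\label{prop:vanish}
  Let $\Lambda$ be a finite algebra over an affine algebra of dimension at most
  $d$. Then $K_{-n}(\Lambda)=0$ for $n>d$.
\end{prop}

We write $(\mathrm V_d)$ for this statement with a fixed $d\ge0$. It is proved by
induction, together with a comparison lemma.

\begin{lem}\label{lem:compare}
  Let $c\ge0$ and assume $(\mathrm V_c)$. Let $\Lambda$ be a finite algebra over
  an affine algebra $R$, and let $\bfB\subset\bfA\subset\Mod_\Lambda$ be full
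  additive subcategories. Suppose that for each $M\in\bfA$ and each prime $\fq$
  with $\dim R/\fq>c$, the $\Lambda_\fq$-module $M_\fq$ is a summand of $N_\fq$
  for some $N\in\bfB$. Then the map
  \[
    K^\oplus_{-n}(\bfB)\longrightarrow K^\oplus_{-n}(\bfA)
  \]
  is surjective for $n>c$ and bijective for $n>c+1$.
\end{lem}
\begin{proof}
  Let $E$ be the endomorphism ring of $M$ in $\bfA/[\bfB]$. It is a finite
  $R$-algebra. Let $\fq$ and $N$ be as in the statement. Since $\Hom$ commutes
  with localisation, there is an $s\in R\smallsetminus\fq$ such that
  $s\cdot\mathrm{id}_M$ factors through $N$. Hence $E_\fq=0$.

  So the quotient of $R$ by the annihilator of $E$ has dimension at most $c$, and
  $(\mathrm V_c)$ gives $K_{-n}(E)=0$ for $n>c$. By Reminder~\ref{rmd:basic}, we
  get $K^\oplus_{-n}(\bfA/[\bfB])=0$ for $n>c$. Now apply
  Lemma~\ref{lem:quotient}.
\end{proof}

\begin{lem}\label{lem:brauer}
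  Let $D$ be a central simple algebra over a field $C$ of characteristic zero.
  Then there are a finite extension $E/C$ and a finite group $G$ acting on $E$
  over $C$ such that some direct factor of $E\rtimes G$ is Brauer equivalent
  to $D$.
\end{lem}
\begin{proof}
  Let $m$ be the order of the Brauer class of $D$. By the Kummer sequence, this
  class comes from $H^2(C,\mu_m)$. Hence there are a finite Galois extension
  $E/C$ containing $\mu_m$, with group $H$, and a normalised cocycle
  $\gamma\colon H\times H\to\mu_m$ such that $D$ is Brauer equivalent to the
  crossed product $(E,H,\gamma)=\bigoplus_{h\in H}Eu_h$.

  The elements $\zeta u_h$, for $\zeta\in\mu_m$ and $h\in H$, form a finite group
  $G$, which acts on $E$ by conjugation. The inclusions of $E$ and $G$ define a
  surjection $E\rtimes G\to(E,H,\gamma)$. Its source is semisimple by Maschke's
  theorem, so its target is a direct factor.
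\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:vanish}]
  For $d=0$, the ring $\Lambda$ is semisimple modulo a nilpotent ideal, and the
  claim follows from Reminder~\ref{rmd:basic}. Let $d\ge1$, assume
  $(\mathrm V_{d-1})$, and fix $n>d$. By Noether normalisation and the inductive
  hypothesis, we may suppose that $\Lambda$ is a finite algebra over
  $P=k[t_1,\dots,t_d]$. Let $L$ be the fraction field of $P$. A subscript $L$
  denotes base change to $L$.

  Let $J\subset\Lambda$ be the preimage of the radical of $\Lambda_L$. Some power
  of $J$ is $P$-torsion, and hence is annihilated by a non-zero $s\in P$. The
  ideal $sJ$ is then nilpotent, and $(sJ)_L$ is the radical. After dividing by
  $sJ$, we may suppose that $\Lambda_L$ is semisimple.

  For any such $\Lambda$, let $M\in\Mod_\Lambda$ be a module with $M_L$ faithful
  over $\Lambda_L$. Then Lemma~\ref{lem:compare} applies with $c=d-1$ to both
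  $\add M$ and $\add\Lambda$ inside $\Mod_\Lambda$. We obtain
  \begin{equation}\label{eq:birational}
    K_{-n}(\End_\Lambda M)\cong K^\oplus_{-n}(\Mod_\Lambda)\cong
    K_{-n}(\Lambda).
  \end{equation}

  By an \emph{order} in a finite-dimensional semisimple $L$-algebra $D$, we mean
  a finite $P$-subalgebra that spans $D$ over $L$. If an order
  $\Lambda'\subset\Lambda_L$ contains the image of $\Lambda$, then
  $\End_\Lambda(\Lambda')=\Lambda'$, and \eqref{eq:birational} shows that
  $K_{-n}(\Lambda)\cong K_{-n}(\Lambda')$. This has two consequences. First, we
  can replace $\Lambda$ by its image in $\Lambda_L$, which is an order. Second,
  any two orders in $D$ have isomorphic groups $K_{-n}$, because their
  intersection is again an order. Let $N(D)$ denote this group. We have to show
  that $N(D)=0$ for all $D$.

  Products of orders and matrix rings over orders are orders. Hence
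  $N(D\times D')\cong N(D)\oplus N(D')$ and $N(\mathrm M_r(D))\cong N(D)$. So we
  may suppose that $D$ is simple, and then $N(D)$ depends only on the Brauer
  class of $D$ over its centre. By Lemma~\ref{lem:brauer}, it is a summand of
  $N(E\rtimes G)$, for a finite extension $E/L$ and a finite group $G$ acting on
  $E$ over $L$. The integral closure $S$ of $P$ in $E$ is finite over $P$ and
  stable under $G$. Thus $S\rtimes G$ is an order in $E\rtimes G$, and
  $N(E\rtimes G)=K_{-n}(S\rtimes G)=0$ by Reminder~\ref{rmd:stack}.
\end{proof}

In particular, Lemma~\ref{lem:compare} is from now on available for every
$c\ge0$.

\section{Primary decompositions in negative degrees}\label{sec:primary}

We now turn to Theorem~\ref{thm:B}. We fix an affine algebra $R$ of dimension
$d$ and an integer $n\ge2$.

\begin{nota}
  Let $X\in I_n$, with prime $\fp$. The ring $E_X=\End_{R_\fp}(X)$ is local with
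  nilpotent radical, and $D_X=E_X/\rad E_X$ is finite-dimensional over the
  residue field $\kappa(\fp)$. We let $Z_X$ be the integral closure of $R/\fp$ in
  the centre of $D_X$. This is a normal affine domain of dimension $n$, and it is
  finite over $R$.
\end{nota}

\begin{rmd}\label{rmd:maximal}
  A central simple algebra over the fraction field of a noetherian normal domain
  $Z$ contains a maximal $Z$-order. Every maximal order is reflexive over $Z$,
  and its localisations at primes of height at most one are hereditary
  \cite[\S\S\,10, 11, 18]{Reiner}.

  We write $\Refl_X\subset\Mod_{\Gamma_X}$ for the full subcategory of modules
  that are reflexive over $Z_X$. The double dual over $Z_X$ is an additive
  functor $\Mod_{\Gamma_X}\to\Refl_X$, and it restricts to the identity on
  $\Refl_X$ up to natural isomorphism.
\end{rmd}

\begin{lem}\label{lem:reflexive}
  The inclusion $\add\Gamma_X\subset\Refl_X$ induces an isomorphism
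  $K_{-n}(\Gamma_X)\to K^\oplus_{-n}(\Refl_X)$.
\end{lem}
\begin{proof}
  A prime $\fq\subset Z_X$ with $\dim Z_X/\fq>n-2$ has height at most one. For
  $M\in\Refl_X$, the module $M_\fq$ is torsion-free, so it embeds in a finitely
  generated free module over the hereditary ring $(\Gamma_X)_\fq$. It is
  therefore projective. Now apply Lemma~\ref{lem:compare} over $Z_X$ with
  $c=n-2$.
\end{proof}

Next, we extend $X$ to an $R$-module with as many endomorphisms as possible.

\begin{lem}\label{lem:lattice}
  There is a finitely generated $R$-submodule $X^\circ\subset X$ with
  $X^\circ_\fp=X$ such that the composite
  $\End_R(X^\circ)\hookrightarrow E_X\to D_X$ has image $\Gamma_X$. Its kernel is
  nilpotent.
\end{lem}
\begin{proof}
  Lift finitely many $R$-module generators of $\Gamma_X$ to $E_X$, and let $T$ be
  the $R$-subalgebra generated by the lifts. Then $T\to\Gamma_X$ is onto, with
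  nilpotent kernel $J$.

  We claim that $T$ is finite over $R$. Being finite over the noetherian ring
  $R$, the algebra $\Gamma_X$ is finitely presented. So $J$ is finitely generated
  as a two-sided ideal. Hence $J/J^2$ is finitely generated over
  $\Gamma_X\otimes_R\Gamma_X^{\mathrm{op}}$, and thus over $R$. Each
  $J^i/J^{i+1}$ is a quotient of $(J/J^2)^{\otimes_R i}$, and the claim follows.

  Let $X^\circ$ be the $T$-submodule of $X$ generated by a finite set of
  $R_\fp$-module generators. It is finitely generated over $R$ and satisfies
  $X^\circ_\fp=X$. Localisation embeds $\End_R(X^\circ)$ in $E_X$ as a finite
  $R$-subalgebra containing $T$. Its image in $D_X$ is a $Z_X$-order containing
  $\Gamma_X$, and so equals $\Gamma_X$. The kernel lies in $\rad E_X$.
\end{proof}

\begin{constr}\label{constr:iota}
  We fix such a module $X^\circ$ for each $X\in I_n$. On the summand indexed by
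  $X$, we define $\iota_n$ as the composite
  \[
    K_{-n}(\Gamma_X)\xleftarrow{\ \cong\ }K_{-n}(\End_R X^\circ)
    =K^\oplus_{-n}(\add X^\circ)\longrightarrow K^\oplus_{-n}(\Mod_R).
  \]
\end{constr}

A retraction of $\iota_n$ comes from integral forms of Auslander's simple
functors.

\begin{constr}\label{constr:F}
  Let $X\in I_n$, with prime $\fp$. For a finitely generated $R_\fp$-module $N$,
  let $\rad(X,N)$ be the group of all $f\colon X\to N$ such that
  $gf\in\rad E_X$ for every $g\colon N\to X$. The quotient
  \[
    \sigma_X(N)=\Hom(X,N)/\rad(X,N)
  \]
  is a right $D_X$-vector space, and it depends additively on $N$. Since $E_X$ is
  local, it is non-zero if and only if $X$ is a summand of $N$.

  For $M\in\Mod_R$, consider the image of $\Hom_R(X^\circ,M)$ in
  $\sigma_X(M_\fp)$. It is finitely generated over $R$ and stable under
  $\End_R(X^\circ)$, so it is a finitely generated $\Gamma_X$-module. Let
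  $F_X(M)$ be its double dual over $Z_X$. This defines an additive functor
  \[
    F_X\colon\Mod_R\longrightarrow\Refl_X .
  \]
\end{constr}

\begin{lem}\label{lem:F}
  The functors $F_X$ have the following properties.
  \begin{enumerate}
  \item For each $M\in\Mod_R$, only finitely many $F_X(M)$ are non-zero.
  \item For $X\ne X'$ in $I_n$, we have $F_X(X'^\circ)=0$.
  \item The restriction of $F_X$ to $\add X^\circ$ induces an isomorphism on
    $K^\oplus_{-n}$.
  \end{enumerate}
\end{lem}
\begin{proof}
  If $F_X(M)\ne0$, then $X$ is a summand of $M_\fp$. Hence $\fp$ is one of the
  finitely many associated primes of $M$, and $X$ is a summand of the largest
  submodule of $M_\fp$ of finite length. The Krull--Schmidt theorem gives (1).

  In (2), let $\fp'$ be the prime of $X'$. If $\fp'\ne\fp$, then
  $\fp'\not\subset\fp$, as both primes have dimension $n$. Since a power of
  $\fp'$ annihilates $X'^\circ$, we get $X'^\circ_\fp=0$. If $\fp'=\fp$, then
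  $X'^\circ_\fp=X'$ is indecomposable and not isomorphic to $X$. In both cases,
  $X$ is not a summand of $X'^\circ_\fp$.

  For (3), we have $\sigma_X(X)=D_X$, and so $F_X(X^\circ)=\Gamma_X$. The induced
  map on endomorphism rings is the surjection $\End_R(X^\circ)\to\Gamma_X$ of
  Lemma~\ref{lem:lattice}, whose kernel is nilpotent. We conclude by
  Lemma~\ref{lem:reflexive}.
\end{proof}

\begin{lem}\label{lem:B}
  Let $\bfB\subset\Mod_R$ be the full subcategory of finite sums of the modules
  $X^\circ$, for $X\in I_n$. Then the canonical map
  $\bigoplus_X K_{-n}(\End_R X^\circ)\to K^\oplus_{-n}(\bfB)$ is an isomorphism.
\end{lem}
\begin{proof}
  By passing to a filtered colimit, it is enough to consider finitely many
  distinct elements $X_1,\dots,X_m\in I_n$. Put $N=\bigoplus_iX_i^\circ$. For
  each prime $\fp$ that occurs, $N_\fp$ is the sum of those $X_i$ whose prime is
  $\fp$. Hence $N$ embeds in $\bigoplus_\fp N_\fp$, and $\End_R(N)$ embeds in the
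  artinian ring $\prod_\fp\End(N_\fp)$.

  The quotient of this ring by its radical is $\prod_iD_{X_i}$, and the quotient
  map is given by the diagonal entries. Thus both $\End_R(N)$ and its subring
  $\prod_i\End_R(X_i^\circ)$ map onto $\prod_i\Gamma_{X_i}$ with nilpotent
  kernel. The inclusion of the subring therefore induces an isomorphism on
  $K_{-n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
  By Lemma~\ref{lem:F}(1), the functors $F_X$ assemble into an additive functor
  $F$ from $\Mod_R$ to the category $\bigoplus_X\Refl_X$ of finitely supported
  families. It induces a map
  \[
    F_*\colon K^\oplus_{-n}(\Mod_R)\longrightarrow
    \bigoplus_{X\in I_n}K^\oplus_{-n}(\Refl_X).
  \]
  By Lemma~\ref{lem:F}(2) and (3), the composite $F_*\iota_n$ is a direct sum of
  isomorphisms. Hence $\iota_n$ is split injective. By Lemma~\ref{lem:B}, its
  image is that of $K^\oplus_{-n}(\bfB)$.

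  Suppose that $n=d$. A prime $\fp$ with $\dim R/\fp=d$ is minimal. For
  $M\in\Mod_R$, the module $M_\fp$ then has finite length, and so it is a sum of
  modules $X^\circ_\fp$. Lemma~\ref{lem:compare} with $c=d-1$ shows that
  $K^\oplus_{-d}(\bfB)\to K^\oplus_{-d}(\Mod_R)$ is onto.

  Finally, suppose that $R$ is a regular domain and that $n=d-1$. Let $\bfB'$
  consist of the sums of an object of $\bfB$ and a finitely generated free
  module. If $\fq$ has height at most one, then $R_\fq$ is a field or a discrete
  valuation ring. So $M_\fq$ is the sum of a free module and, in height one, of
  modules $X^\circ_\fq$. Lemma~\ref{lem:compare} with $c=d-2$ shows that
  $K^\oplus_{-n}(\bfB')\to K^\oplus_{-n}(\Mod_R)$ is onto.

  Each $N\in\bfB$ is a torsion module, so $\Hom(N,R)=0$. Thus $\End(R\oplus N)$
  is a split extension of $R\times\End(N)$ by a square-zero ideal. Since
  $K_{-n}(R)=0$, the inclusion $\bfB\subset\bfB'$ induces an isomorphism on
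  $K^\oplus_{-n}$. Hence $\iota_n$ is onto in this case as well.
\end{proof}

\section{Non-vanishing}\label{sec:nonvan}

It remains to deduce Theorem~\ref{thm:A}. For this we need many normal varieties
of dimension $n$ with non-zero $K_{-n}$. All of them will be finite covers of a
single hypersurface. We keep the assumption $n\ge2$.

\begin{constr}\label{constr:Y}
  Put $\ell=x_0+\dots+x_n$, and let $Y\subset\bA^{n+1}$ be the hypersurface
  \[
    x_0x_1\cdots x_n=\ell^{\,n+2}.
  \]
  It is integral, because the two sides are coprime forms of consecutive degrees.

  Let $\widetilde Y\to Y$ be the blow-up of the origin. Its exceptional divisor
  is the union $H=\{x_0\cdots x_n=0\}\subset\bP^n$ of the coordinate hyperplanes.
  On the chart where $\ell$ generates the exceptional ideal, we have coordinates
  $\ell$ and $y_i=x_i/\ell$, with $\sum y_i=1$. There $\widetilde Y$ is given by
  $\ell=y_0\cdots y_n$. This chart of $\widetilde Y$ is therefore the algebraic
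  simplex $\Delta^n\cong\bA^n$, and it meets $H$ in the boundary
  $\partial\Delta^n=\{y_0\cdots y_n=0\}$.
\end{constr}

\begin{lem}\label{lem:normal}
  The variety $Y$ is normal.
\end{lem}
\begin{proof}
  The above chart shows that $Y$ is smooth where $\ell\ne0$. At a point of $Y$
  with $\ell=0$, some coordinate $x_i$ vanishes. If it is the only one, then the
  partial derivative of the equation with respect to $x_i$ is non-zero. So the
  singular locus lies in the union of the subspaces $\{\ell=x_i=x_j=0\}$, for
  $i\ne j$, and these have dimension $n-2$. Serre's criterion applies.
\end{proof}

\begin{lem}\label{lem:class}
  There is a class $\eta\in K_{-n}(Y)$ whose restriction to every open
  neighbourhood $V$ of the origin has infinite order.
\end{lem}
\begin{proof}
  Cover $H$ by its $n+1$ components. For a non-empty subset
  $I\subset\{0,\dots,n\}$, let $H_I$ be the corresponding intersection. It is a
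  projective space of dimension $n-|I|$, and it is empty for $|I|=n+1$.
  Reminder~\ref{rmd:KH} gives a spectral sequence
  \[
    \bigoplus_{|I|=s+1}K_q(H_I)\;\Longrightarrow\;\KH_{q-s}(H),
    \qquad 0\le s\le n-1,\quad q\ge0.
  \]
  In the lowest degree, it identifies $\KH_{1-n}(H)$ with the cokernel of
  \[
    \bigoplus_{|I|=n-1}K_0(H_I)\longrightarrow\bigoplus_{|I|=n}K_0(H_I).
  \]
  The schemes on the right are $k$-points, so this map factors through the rank.
  Its cokernel is thus the top cohomology of the nerve of the cover. The nerve is
  an $(n-1)$-sphere, whence $\KH_{1-n}(H)\cong\Z$. The same computation applies
  to $\partial\Delta^n$, with affine spaces in place of projective ones. It shows
  that the restriction $\KH_{1-n}(H)\to\KH_{1-n}(\partial\Delta^n)$ is an
  isomorphism.

  Let $\widetilde V\subset\widetilde Y$ be the preimage of $V$. As
  $\KH_{1-n}(k)=0$, the blow-up square gives an exact sequence
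  \[
    \KH_{1-n}(\widetilde V)\longrightarrow\KH_{1-n}(H)
    \xrightarrow{\ \partial_V\ }\KH_{-n}(V),
  \]
  which is natural in $V$. The inclusion $\partial\Delta^n\subset\widetilde V$
  factors through the regular scheme $\widetilde V\cap\Delta^n$, and so it
  induces zero on $\KH_{1-n}$. Hence the first map of the sequence is zero, and
  $\partial_V$ is injective.

  By Reminder~\ref{rmd:KH}(3), there is a class $\eta\in K_{-n}(Y)$ that lifts
  the image of a generator under $\partial_Y$. Its restriction to $V$ has
  infinite order in $\KH_{-n}(V)$, and thus in $K_{-n}(V)$.
\end{proof}

\begin{lem}\label{lem:cover}
  Let $W\to\bA^d$ be a finite surjective morphism which is \'etale over an open
  set $U$, and let $j\colon Y\to\bA^d$ be a morphism with $j(0)\in U$. Let $Y'$ be
  the normalisation of an irreducible component of $Y\times_{\bA^d}W$ that
  dominates $Y$. Then $K_{-n}(Y')$ contains an element of infinite order.
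\end{lem}
\begin{proof}
  Over $j^{-1}(U)$, the fibre product is finite \'etale over a normal variety. It
  is therefore normal, and its irreducible components are its connected
  components. So $\pi\colon Y'\to Y$ is finite \'etale over $j^{-1}(U)$, of some
  degree $r\ge1$. Choose an affine neighbourhood $V\subset j^{-1}(U)$ of the
  origin on which $\pi_*\mathcal O_{Y'}$ is free. Pullback followed by transfer
  is then multiplication by $r$ on $K_{-n}(V)$. By Lemma~\ref{lem:class}, the
  restriction of $\pi^*\eta$ to $\pi^{-1}(V)$ has infinite order, and hence so
  does $\pi^*\eta$.
\end{proof}

For the last part of Theorem~\ref{thm:A}, we also use the classical Kronecker
modules.

\begin{lem}\label{lem:kronecker}
  Let $\fp\subset R$ be a minimal prime such that $\fp R_\fp$ is not principal.
  Then every finite field extension $E$ of $\kappa=\kappa(\fp)$ is of the form
  $D_X$ for an indecomposable $R_\fp$-module $X$ of finite length.
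\end{lem}
\begin{proof}
  The artinian local ring $R_\fp$ has a coefficient field by Cohen's theorem, and
  its embedding dimension is at least two. So it maps onto
  $\kappa[a,b]/(a,b)^2$. Write $E=\kappa(\theta)$ and let $X=E\oplus E$, with
  \[
    a\cdot(u,v)=(0,u),\qquad b\cdot(u,v)=(0,\theta u).
  \]
  An endomorphism of $X$ preserves the radical $0\oplus E$. It induces the same
  $\kappa$-linear map on the radical and on the quotient, and this map commutes
  with $\theta$. It is therefore multiplication by an element of $E$. We obtain a
  surjection $\End(X)\to E$ with square-zero kernel. Hence $X$ is indecomposable
  and $D_X=E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
  The case $n=1$ and the final sentence of the theorem follow from
  Lemma~\ref{lem:three}. The vanishing for $n>d$ follows from
  Reminder~\ref{rmd:basic} and Proposition~\ref{prop:vanish}, since each
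  $\End_R(M)$ is a finite $R$-algebra. This proves (1).

  For a prime $\fp$ with $\dim R/\fp=d$, put $W=\Spec R/\fp$ and choose a Noether
  normalisation $W\to\bA^d$. In characteristic zero, it is \'etale over a dense
  open set $U$. As $k$ is infinite, $U(k)$ is Zariski dense in $\bA^d$.

  For (2), fix one such $\fp$ and let $2\le n<d$. Embed $Y$ in $\bA^d$ by means of
  a linear inclusion $\bA^{n+1}\subset\bA^d$. For $a\in U(k)$, the translate
  $Y+a$ is a proper closed subvariety containing $a$. By density, infinitely many
  of these translates are distinct. For each of them, Lemma~\ref{lem:cover}
  provides a closed subvariety of $W$ that maps onto $Y+a$, and whose
  normalisation has an element of infinite order in $K_{-n}$. We thus get
  infinitely many primes $\fq\subset R$ with $\dim R/\fq=n$ for which
  $K_{-n}(S_\fq)$ has positive rank. For $X=\kappa(\fq)$, we have
  $\Gamma_X=S_\fq$. Hence (2) follows from the injectivity of $\iota_n$.

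  For (3), we take $n=d$. By Theorem~\ref{thm:B}, the group
  $K^\oplus_{-d}(\Mod_R)$ vanishes if and only if $K_{-d}(\Gamma_X)=0$ for all
  $X\in I_d$. We examine this condition for each prime $\fp$ with
  $\dim R/\fp=d$.

  If $\fp R_\fp$ is principal, then $R_\fp$ is an artinian principal ideal ring.
  All its finitely generated indecomposable modules $X$ are cyclic, so
  $\Gamma_X=S_\fp$. The condition at $\fp$ thus reads $K_{-d}(S_\fp)=0$.

  If $\fp R_\fp$ is not principal, choose a Noether normalisation
  $j\colon Y\to\bA^d$, and compose it with a translation so that $j(0)\in U$. The
  variety $Y'$ of Lemma~\ref{lem:cover} is normal of dimension $d$ and finite
  over $W$. Its coordinate ring is therefore the integral closure of $R/\fp$ in a
  finite extension $E$ of $\kappa(\fp)$. By Lemma~\ref{lem:kronecker}, this ring
  is $\Gamma_X$ for some $X\in I_d$. Since $K_{-d}(Y')\ne0$, the condition fails
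  at $\fp$.
\end{proof}

\begin{rmk}
  It matters that the variety is affine. Coherent sheaves on a projective scheme
  over $k$ have finite-dimensional endomorphism rings. Their additive $K$-theory
  is therefore connective, whatever the dimension or the singularities.
\end{rmk}

\begin{rmk}
  Iyama \cite{Iyama} proved that every finitely generated module over an Artin
  algebra is a summand of one whose endomorphism ring has finite global
  dimension. If an affine algebra $R$ has this property, then
  $K^\oplus(\Mod_R)$ is a filtered colimit of connective spectra. By
  Theorem~\ref{thm:A}, no affine algebra of dimension at least three has it.
  Obstructions of a different kind, which use Grothendieck groups, are due to
  Dao, Iyama, Takahashi and Vial \cite{DITV}.
\end{rmk}

\end{document}
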